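\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,slashed,cite}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ord}{\mathcal{O}}
\newcommand{\bz}{\bar z}
\newcommand{\by}{\bar y}
\newcommand{\Li}{\mathrm{Li}_2}
\renewcommand{\Im}{\mathrm{Im}\,}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{center}
{\Large\bf Heavy quarks in weak neutral-current\\[2mm] deep-inelastic scattering}\\
\vspace{1.2cm}
{\bf\large Abstract:}
\end{center}
We extend the FONLL treatment of heavy quark masses in deep-inelastic
scattering to the full weak neutral current at NNLO. At this order the $Z$ can
couple to a closed quark triangle, an effect which is absent for photons. We
compute the resulting contributions to $F_2$, $F_L$ and $F_3$ with exact
dependence on all quark masses. The gluon coefficient functions are obtained in
closed form. The quark coefficient functions are two-dimensional integrals of
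elementary functions, and we also give their massless limit in closed form.
Because heavy quarks do not decouple from the axial current, the FONLL formula
needs a second matching, below each threshold. The scheme we construct is exact
to $\ord(\alpha_s^2)$ for every value of $Q^2/m^2$, and it resums the
leading-power mass logarithms to NNLL accuracy both for $Q\gg m$ and for
$Q\ll m$. We check the results analytically and estimate their size.

\tableofcontents

\section{Introduction}
\label{sec:intro}

Determinations of parton distributions (PDFs) use deep-inelastic data at scales
below, near and far above the heavy quark masses. They therefore need a scheme
which retains mass effects and resums mass logarithms, such as
ACOT~\cite{ACOT}, TR~\cite{TR} or FONLL~\cite{CGN}. Forte, Laenen, Nason and
Rojo~\cite{FLNR} formulated FONLL for structure functions and worked it out to
$\ord(\alpha_s^2)$ for photon exchange. The method has since been extended to
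intrinsic charm~\cite{IC} and to several heavy flavours~\cite{coex}. It has also
been taken to N$^3$LO~\cite{BBL}, where the massive coefficient functions are
known for $Q^2\gg m^2$~\cite{asym} and must be approximated
elsewhere~\cite{KMS}. For charged currents the $\ord(\alpha_s^2)$ mass
dependence is now known exactly~\cite{Gao,CGL}.

For $Z$ exchange the NNLO treatment has remained incomplete. In
Ref.~\cite{FLNR} it was stated that one only needs to replace electric charges
by weak ones, but this misses two effects. First, vector and axial currents
produce massive pairs differently; the corresponding $\ord(\alpha_s^2)$
corrections were computed in Ref.~\cite{Hekhorn}. Second, the axial current can
couple to a quark triangle. For massless quarks these graphs are part of the
semi-inclusive calculation of Bonino et al.~\cite{Bonino}. Those authors point
out that a variable flavour number scheme also needs the triangles with massive
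quarks. To our knowledge these have not been computed for the structure
functions $F_2$, $F_L$ and $F_3$.

Massive triangles are known in other processes: $Z$ decay~\cite{KK,HKY}, the
quark form factor~\cite{Bern,CCN} and the Drell--Yan
process~\cite{DW,RvN,Camarda}. It is also well known that they do not
decouple~\cite{CWZ}, and that the resulting logarithms can be resummed into
effective axial couplings~\cite{KM,CK,LRV,Bass}.

Here we compute the missing coefficient functions and combine them with this
resummation in a single FONLL formula. The new results are the exact
coefficient functions, Eqs.~(\ref{eq:Kg}) and (\ref{eq:Kq}), and the matched
expression, Eq.~(\ref{eq:master}). Together with the known graphs they complete
the NNLO general-mass description of neutral-current scattering.

The matching is set up in section~\ref{sec:method}. In section~\ref{sec:calc} we
derive the coefficient functions, establish their limits and check them. The
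size of the corrections is estimated in section~\ref{sec:pheno}. The integrals
needed for the massless limit are collected in an Appendix.

\section{The FONLL method for the weak neutral current}
\label{sec:method}

For a quark of mass $m$ and $n_l$ lighter flavours, the FONLL structure function
is~\cite{FLNR}
\begin{equation}
F^{\rm FONLL}=F^{(n_l)}+F^{(d)},\qquad
F^{(d)}=\Theta(Q^2-m^2)\left[F^{(n_l+1)}-F^{(n_l,0)}\right].
\label{eq:fonll}
\end{equation}
Here $F^{(n_l)}$ is the fixed-order massive result, $F^{(n_l,0)}$ is its
massless limit, and $F^{(n_l+1)}$ is the resummed massless result. Below
threshold only $F^{(n_l)}$ is used. This is adequate if the heavy quark
decouples for $Q\ll m$, which is not the case for an axial current.

\subsection{Regular and triangle contributions}
\label{sec:classes}

We write $a_s=\alpha_s/2\pi$ and $\bar u=1-u$ for any fraction $u$. The $Z$
couples to flavour $i$ through $\gamma^\mu(g_i^V+g_i^A\gamma_5)$, and
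$\sum_{i=1}^6g_i^A=0$. At leading order
\begin{align}
\big[F_2^{\gamma Z},F_2^{ZZ}\big]&=x\sum_q
\big[2e_qg_q^V,\ (g_q^V)^2+(g_q^A)^2\big](q+\bar q),\nonumber\\
\big[F_3^{\gamma Z},F_3^{ZZ}\big]&=\sum_q
\big[2e_qg_q^A,\ 2g_q^Vg_q^A\big](q-\bar q).
\label{eq:born}
\end{align}
We neglect lepton masses and intrinsic heavy flavours.

We call a forward scattering graph \emph{regular} if both currents attach to the
same fermion line. The regular graphs have the same topologies as for photons,
and their massive coefficient functions are known to
$\ord(\alpha_s^2)$~\cite{LRSN,Buza,Hekhorn}.

In any other graph one current is alone on a closed loop. Colour requires at
least two gluons on this loop, and loops with three or more contribute only from
$\ord(\alpha_s^3)$. With two gluons, Furry's theorem removes the vector
coupling. Two classes of graphs therefore remain at $\ord(\alpha_s^2)$. For an
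incoming quark, one triangle is joined by two gluons to the open quark line. For
an incoming gluon, two triangles are joined by one gluon. Their contributions
are
\begin{align}
F_k^{ZZ,\rm tri}&=a_s^2\,x\Big[C_FT_R\sum_{q,i}g_q^Ag_i^A\,
K_{k,q}(m_i)\otimes(q+\bar q)+T_R^2\,K_{k,g}\otimes g\Big],\quad k=2,L,
\nonumber\\
\big[F_3^{\gamma Z},F_3^{ZZ}\big]^{\rm tri}&=a_s^2\,C_FT_R\sum_{q,i}
\big[e_q,\ g_q^V\big]\,g_i^A\,K_{3,q}(m_i)\otimes(q-\bar q).
\label{eq:tri}
\end{align}
The index $i$ runs over all six flavours, and $K_{k,g}$ is a quadratic form in
the $g_i^A$. The coupling factors follow from the result for a right-handed
quark by parity and charge conjugation. Equation~(\ref{eq:tri}) includes every
cut of these graphs, so any such cut which is already present in a heavy quark
production code must be removed from it.

In Sec.~\ref{sec:limits} we prove two properties of the functions $K$.
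\begin{enumerate}
\item For $m_i\to0$ they tend to the massless coefficient functions, with no
mass singularities.
\item For $m_i\to\infty$ at fixed $x$, flavour $i$ drops out of $K_{k,g}$ and
$K_{L,q}$, whereas
\begin{equation}
K_{2,q},\,K_{3,q}\ \to\ K^\infty(m_i)=
\Big(6\ln\frac{m_i^2}{\mu^2}+3\Big)\,\delta(1-z).
\label{eq:Kinf}
\end{equation}
\end{enumerate}
Here $\mu$ is the scale at which the axial current of a single flavour is
renormalized. It cancels in the sum over $i$.

\subsection{Effective axial couplings}
\label{sec:couplings}

We recall the known resummation of the logarithm in
Eq.~(\ref{eq:Kinf})~\cite{CWZ,KM,CK,LRV,Bass}. Let
$J_i=\bar q_i\gamma^\mu\gamma_5q_i$. With $n$ active flavours the axial part of
the weak current is $\sum_{i\le n}[g_i^A+\delta_n(\mu)]J_i(\mu)$, up to inverse
powers of the heavier masses, and $\delta_6=0$. In the scheme of
Ref.~\cite{Larin}, for three colours,
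\begin{equation}
\frac{dJ_i}{d\ln\mu^2}=-\big(2a_s^2+\gamma_1a_s^3\big)\sum_{j\le n}J_j,
\qquad \gamma_1=\frac{59}{3}-\frac{2n}{9}.
\label{eq:gamma}
\end{equation}
The weak current does not depend on $\mu$. Hence
$g_{(n)}\equiv\sum_{i\le n}g_i^A+n\delta_n$ satisfies
\begin{equation}
\ln\frac{g_{(n)}(\mu)}{g_{(n)}(\mu_0)}=
-\frac{2n}{\beta_0}\big[a_s(\mu)-a_s(\mu_0)\big]
-\frac{n(\gamma_1\beta_0-2\beta_1)}{2\beta_0^2}
\big[a_s^2(\mu)-a_s^2(\mu_0)\big],
\label{eq:run}
\end{equation}
with $\beta_0=(33-2n)/6$ and $\beta_1=(153-19n)/6$. At a threshold the two-loop
matching condition is~\cite{CK,LRV}
\begin{equation}
\delta_{n-1}(m_n)=\delta_n(m_n)+\tfrac32\,C_FT_R\,a_s^2(m_n)
\big[g_n^A+\delta_n(m_n)\big].
\label{eq:match}
\end{equation}
When $a_s\ln(m^2/Q^2)\sim1$, the shift $\delta_n$ is of order $a_s$. It is
therefore an NLL effect, and Eqs.~(\ref{eq:run}) and (\ref{eq:match}) determine
it to NNLL.

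\subsection{FONLL expressions for the structure functions}
\label{sec:master}

Set $\mu=Q$, and let $n$ be the number of flavours with $m_i<Q$. Define
\begin{equation}
\hat g_i^A=g_i^A+\delta_n(Q)\quad(i\le n),\qquad
\hat g_i^A=g_i^A+\delta_i(m_i)\quad(i>n).
\end{equation}
Our matched structure function is
\begin{equation}
F^{\rm FONLL}=F^{\rm FONLL}_{\rm reg}\big[\hat g^A\big]
+F^{\rm tri}_{\rm sub}\big[\hat g^A\big].
\label{eq:master}
\end{equation}
The first term is Eq.~(\ref{eq:fonll}) applied to the regular graphs, or its
version for several masses~\cite{coex}, evaluated with the couplings
$\hat g^A$. The second term is Eq.~(\ref{eq:tri}) with the same couplings, with
$q$ running over the $n$ active flavours, and with
\begin{equation}
K_{k,q}(m_i)\ \to\ K_{k,q}(m_i)-\Theta(m_i^2-Q^2)\,K^\infty(m_i),\qquad k=2,3.
\label{eq:sub}
\end{equation}
This is the FONLL idea used a second time: below threshold we add the result
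resummed for $Q\ll m_i$ and subtract its fixed-order expansion.

We first show that Eq.~(\ref{eq:master}) is exact to $\ord(\alpha_s^2)$.
Expanding Eqs.~(\ref{eq:run}) and (\ref{eq:match}), and using
$\sum_{i\le n}g_i^A=-\sum_{i>n}g_i^A$, we get
\begin{equation}
\delta_n(Q)=a_s^2C_FT_R\sum_{i>n}g_i^A
\Big(3\ln\frac{m_i^2}{Q^2}+\frac32\Big)+\ord(a_s^3).
\end{equation}
To this order $\delta_n$ enters only through the Born terms,
Eq.~(\ref{eq:born}), where it restores exactly what was subtracted in
Eq.~(\ref{eq:sub}). The triangle terms start at $\ord(\alpha_s^2)$. So the choice
of flavour scheme for $\alpha_s$ and the PDFs affects them only at
$\ord(\alpha_s^3)$, and the same is true of an incoming heavy quark. Thus
Eq.~(\ref{eq:master}) reproduces the massive calculation for all $Q^2/m_i^2$. In
particular it is continuous at $Q=m_i$ to this order.

Next, suppose that $m_n\ll Q\ll m_{n+1}$. By property~1, the active flavours in
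the loop give the massless triangle terms. By property~2 and Eq.~(\ref{eq:sub}),
the other flavours give only power corrections. Equation~(\ref{eq:master}) then
becomes the massless NNLO structure function of the effective current of
Sec.~\ref{sec:couplings}. The logarithms of $Q^2/m_n^2$ are resummed in the PDFs,
and those of $m_{n+1}^2/Q^2$ in $\delta_n$, both to NNLL. As in
Ref.~\cite{FLNR}, power-suppressed terms are included at fixed order.

Property~1 also shows that the triangles with a light incoming parton do not
contribute to $F^{(d)}$. They therefore need no threshold damping or rescaling.

\section{The triangle coefficient functions}
\label{sec:calc}

Let $p$ be the momentum of the incoming parton, and define
\begin{equation}
S=2p\cdot q,\qquad z=Q^2/S,\qquad s=(p+q)^2=\bz S .
\end{equation}
The boson polarization $e_\lambda$ satisfies $q\cdot e_\lambda=0$. We use the
helicity cross sections
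$c_\lambda=\frac1{4\pi}\sum_X\int d\Pi_X\,|\langle X|e_\lambda\cdot J|p\rangle|^2$,
where $d\Pi_X$ is the phase space. The coefficient functions are then
\begin{equation}
C_2=c_++c_-+2c_0,\qquad C_L=2c_0,\qquad C_3=c_+-c_-.
\label{eq:hel}
\end{equation}
An incoming quark is taken to be right-handed. The label $+$ denotes the boson
helicity which it absorbs at Born level, where $c_+=\delta(1-z)$.

\subsection{The triangle}
\label{sec:triangle}

Consider the axial current of a quark of mass $m$ creating two gluons, with
momenta $k_1+k_2=q$ and polarizations $\epsilon_{1,2}$. Define
\begin{equation}
\Phi=\int dx_1dx_2\,\ln\Delta,\qquad
\Delta=m^2-x_0x_1k_1^2-x_0x_2k_2^2-x_1x_2q^2-i0,
\label{eq:Phi}
\end{equation}
where $x_0+x_1+x_2=1$ and $x_j\ge0$. Let $\Phi_1$, $\Phi_2$ and $\Phi_q$ be the
derivatives of $\Phi$ with respect to $k_1^2$, $k_2^2$ and $q^2$. To avoid sign
conventions for the antisymmetric tensor we use
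$\E(a,b,c,d)=\frac14{\rm tr}(\slashed a\slashed b\slashed c\slashed d\gamma_5)$.

For $k_j\cdot\epsilon_j=0$, Rosenberg's amplitude~\cite{Rosenberg,Adler} is
$-g^2T_R\delta^{ab}/\pi^2$ times
\begin{align}
&(k_1\!\cdot\!k_2A_3+k_2^2A_4)\,\E(k_1,\epsilon_1,\epsilon_2,e)
+(k_1^2A_5-k_1\!\cdot\!k_2A_3)\,\E(k_2,\epsilon_1,\epsilon_2,e)\nonumber\\
&\quad+A_3\big[(k_1\!\cdot\!\epsilon_2)\,\E(k_1,k_2,\epsilon_1,e)
-(k_2\!\cdot\!\epsilon_1)\,\E(k_1,k_2,\epsilon_2,e)\big],
\end{align}
with $A_3=\Phi_q$, $A_4=\Phi_q+\Phi_2$ and $A_5=-\Phi_q-\Phi_1$. Applying the
Schouten identity to each term in the square bracket gives
\begin{align}
\mathcal T=-\frac{g^2T_R\delta^{ab}}{\pi^2}\Big[
&k_1^2\Phi_1\,\E(e,k_2,\epsilon_1,\epsilon_2)
+k_2^2\Phi_2\,\E(k_1,e,\epsilon_1,\epsilon_2)\nonumber\\
&+(q\cdot e)\,\Phi_q\,\E(k_1,k_2,\epsilon_1,\epsilon_2)\Big].
\label{eq:T}
\end{align}
For $e=q$ and $m=0$ the scalar factors add up to $\frac12$, which is the anomaly.
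For $q\cdot e=0$ the last term drops out, and each remaining term cancels one
gluon propagator. This is what makes the calculation short. For general
polarizations, gauge invariance replaces $\epsilon_j$ by its projection
orthogonal to $k_j$.

When one gluon is on shell, $\Phi$ reduces to a two-point function. Setting
$x_0=\bar x_2\tau$, and writing
$b(\sigma)=\int_0^1du\ln[1-u\bar u(\sigma+i0)/m^2]$, we find
\begin{equation}
\Phi_2\big|_{k_1^2=0,\,k_2^2=\sigma}
=\frac12\int_0^1d\tau\,\tau\,b'(\tau\sigma-\bar\tau Q^2)
=\frac{G(\sigma)}{2(\sigma+Q^2)},
\label{eq:Phi2}
\end{equation}
where
\begin{align}
G(\sigma)&=b(\sigma)-\frac1{\sigma+Q^2}\int_{-Q^2}^\sigma d\sigma'\,b(\sigma')
\nonumber\\
&=1+\frac{Q^2\big(v_\sigma\ell_\sigma-v_{-Q^2}\ell_{-Q^2}\big)
+m^2\big(\ell_\sigma^2-\ell_{-Q^2}^2\big)}{\sigma+Q^2}.
\label{eq:G}
\end{align}
Here $v_\sigma=\sqrt{1-4m^2/\sigma}$ and
$\ell_\sigma=\ln[(v_\sigma+1)/(v_\sigma-1)]$, continued from $\sigma<0$ by
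$\sigma\to\sigma+i0$. We have used $b=v_\sigma\ell_\sigma-2$, whose primitive is
$\sigma v_\sigma\ell_\sigma-m^2\ell_\sigma^2-3\sigma$.

\subsection{The gluon channel}
\label{sec:gluon}

The only graph with a cut in $s$ is the one in which the two triangles are
joined by a gluon of momentum $P=p+q$. We set $k_1=-p$ and $k_2=P$, so that only
the second term of Eq.~(\ref{eq:T}) survives. With
$N^\rho=\E(p,e,\epsilon,\rho)$, the sum over cuts is
\begin{equation}
c=-\frac1{2\pi}\Big(\frac{g^2T_R}{\pi^2}\Big)^2
\Im\Big[s\Big(\sum_ig_i^A\,\frac{G_i(s)}{2S}\Big)^2\Big]
\Big(-g_{\rho\rho'}+\frac{P_\rho P_{\rho'}}{s}\Big)N^\rho N^{\rho'*},
\end{equation}
where $G_i$ is Eq.~(\ref{eq:G}) for $m=m_i$. For a transverse boson the tensor
contraction is $S^2/4s$ if the total angular momentum along the collision axis
is zero, and it vanishes otherwise. For a longitudinal boson it is $S^2/4Q^2$.
Averaging over the gluon helicity, we obtain
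\begin{equation}
K_{2,g}=\frac{2-z}{z}\,K_g,\qquad K_{L,g}=\frac{2\bz}{z}\,K_g,\qquad
K_g=-\frac2\pi\,\Im\Big[\sum_ig_i^A\,G_i(s)\Big]^2 .
\label{eq:Kg}
\end{equation}
This holds for arbitrary values of all six masses.

\subsection{The quark channel: virtual contribution}
\label{sec:virtual}

The identity which we need on the open quark line is
\begin{equation}
\E(a,b,\sigma,\rho)\,\gamma^\rho\slashed k\gamma^\sigma=-2\,[a,b]_k\,\gamma_5,
\qquad [a,b]_k\equiv(a\cdot k)\,\slashed b-(b\cdot k)\,\slashed a .
\label{eq:id}
\end{equation}
The two orderings of the gluons have the same colour factor, so terms
proportional to a gluon momentum cancel between them. With $p_1=p+k_1$ the
two-loop vertex is then
\begin{equation}
\frac{2ig^4C_FT_R}{\pi^2}\int\frac{d^4k_1}{(2\pi)^4}\frac1{p_1^2}\,
\bar u(p')\Big\{\frac{\Phi_1}{k_2^2}[e,k_2]_{p_1}
+\frac{\Phi_2}{k_1^2}[k_1,e]_{p_1}\Big\}\gamma_5u(p).
\end{equation}
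We write it as $a_s^2C_FT_RV\,\bar u(p')\slashed e\gamma_5u(p)$ and take $e$
transverse. The two terms are equal, as one sees by exchanging
$k_1\leftrightarrow k_2$ and $p\leftrightarrow-p'$.

The substitution $x_0=\alpha$, $x_2=\bar\alpha\xi$ turns $\Phi_2$ into a
superposition of propagators:
\begin{equation}
\Phi_2=\int_0^1d\alpha\,d\xi\,\frac{\bar\alpha\xi}{(k_1-\xi q)^2-\mathcal M^2},
\qquad \mathcal M^2=\frac{m^2+\bar\alpha\xi\bar\xi Q^2}{\alpha\bar\alpha}.
\end{equation}
Therefore
\begin{equation}
V=-8\int_0^1d\alpha\,d\xi\,\bar\alpha\xi\int\frac{d^4k_1}{i\pi^2}\,
\frac{k_1^2+p_1^2+k_{1\perp}^2}{k_1^2\,p_1^2\,[(k_1-\xi q)^2-\mathcal M^2]} .
\end{equation}
The loop integral consists of two bubbles and one tensor triangle. Its
logarithmic divergence does not depend on $m$ or $Q$. Up to this constant,
\begin{equation}
V=\int_0^1d\alpha\,d\xi\,\bar\alpha\xi\,
\big[8\langle\mathcal L\rangle_{01}+8\langle\mathcal L\rangle_{02}
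-4\langle\mathcal L\rangle_{012}\big],\qquad
\mathcal L=\ln(m^2+\rho\,Q^2).
\label{eq:Vavg}
\end{equation}
The brackets denote uniform averages over convex combinations $\rho$ of the
indicated points, which are
\begin{equation}
\rho_0=\bar\alpha\xi\bar\xi,\qquad
\rho_1=\bar\alpha\xi(1-\bar\alpha\xi),\qquad
\rho_2=\bar\alpha^2\xi\bar\xi .
\end{equation}

The average of a power of $\rho$ is a divided difference. The remaining
integrals are Beta functions and their derivatives, if $\bar\alpha\xi$ is used as
a variable in the terms containing $\rho_1$. Let
$\eta_N=\Gamma(N)\Gamma(N+1)/\Gamma(2N+1)$ and $S_1(N)=\psi(N+1)+\gamma_E$. Then
\begin{equation}
\int_0^1d\alpha\,d\xi\,\bar\alpha\xi\,\langle\rho^{N-1}\rangle=\eta_N\times
\begin{cases}
[2S_1(N)-S_1(2N)]/N & \text{for }01,\\
[S_1(2N)-S_1(N)]/N & \text{for }02,\\
2[S_1(2N)-S_1(N)]/(N+1) & \text{for }012.
\end{cases}
\end{equation}
We insert the Mellin--Barnes representation of $\ln(1+\rho Q^2/m^2)$ in
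Eq.~(\ref{eq:Vavg}) and obtain
\begin{align}
V&=3\ln\frac{m^2}{\mu^2}+\frac32+\int_{\frac12-i\infty}^{\frac12+i\infty}
\frac{dj}{2\pi i}\,\frac{\pi\,\omega_{j+1}}{j\sin\pi j}
\Big(\frac{Q^2}{m^2}\Big)^j,\nonumber\\
\omega_N&=8\eta_N\Big[\frac{S_1(N)}{N}-\frac{S_1(2N)-S_1(N)}{N+1}\Big].
\label{eq:V}
\end{align}
The constant $\frac32$ is fixed by the renormalization scheme of
Eq.~(\ref{eq:match}). At fixed order it cancels in the sum over flavours.

We have $\omega_1=3$, $\omega_2=\frac{10}{27}$ and
$d\omega_N/dN|_{N=1}=2\zeta_2-\frac{21}2$. The poles at $j=1$ and $j=0$ then give
\begin{align}
V&=3\ln\frac{m^2}{\mu^2}+\frac32+\frac{10}{27}\frac{Q^2}{m^2}+\dots
&&(Q\ll m),\label{eq:Vlarge}\\
V&\to V^{(0)}=3\ln\frac{Q^2}{\mu^2}-9+2\zeta_2&&(m\to0).\label{eq:Vsmall}
\end{align}

\subsection{The quark channel: real contributions}
\label{sec:real}

The remaining cuts cross the open quark line, with momentum $p'=p+k_1$, and
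either the gluon $k_2$ or the quark pair into which it splits. On these cuts
$t=k_1^2\le0$. We treat both cuts together through a dispersion relation in
$k_2^2$, as is usual for secondary pair production~\cite{KKKS}.

For $t\le0$ and $q^2<0$, the function $\Delta$ is positive at $k_2^2=0$ and
decreases linearly with $k_2^2$. Partial fractions then give
\begin{equation}
\frac{\Phi_1}{k_2^2}=\int\frac{dM^2\,\varrho_1}{k_2^2-M^2},\qquad
\Phi_2=\int\frac{dM^2\,\varrho_2}{k_2^2-M^2},
\end{equation}
with
\begin{equation}
\varrho_1=\frac{G(t)}{2(t+Q^2)}\,\delta(M^2)
+\frac1{M^2}\frac{\partial\A}{\partial t},\qquad
\varrho_2=\frac{\partial\A}{\partial M^2}.
\label{eq:rho}
\end{equation}
Here $\A=\int dx_1dx_2\,\Theta(-\Delta)$, evaluated at $k_2^2=M^2$. The problem
is thus reduced to the production of a vector particle of mass $M$.

From now on we use units in which $S=1$, and we define
\begin{equation}
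y=-t,\qquad \nu=M^2,\qquad d=-(p-k_2)^2=\by-\nu,\qquad \kappa=\bz\by-\nu .
\end{equation}
The outgoing quark has momentum $p'=y(q+zp)+\kappa p+p_\perp$, with
$|p_\perp|^2=y\kappa$. The physical region is $0<y<1$, $0<\nu<\bz\by$, and the
two-body phase space is $dy/8\pi$.

To compute $\A$, let $r>w$ be defined by
\begin{equation}
r+w=\nu+y+z,\qquad rw=yz,
\label{eq:rw}
\end{equation}
and let $v=\sqrt{1-4m^2/\nu}$. The derivative
$-\partial\A/\partial m^2=\int dx_1dx_2\,\delta(\Delta)$ is the cut of the scalar
triangle. It equals the angular integral of the uncut propagator,
$\int_{-v}^vdc/[r+w-c(r-w)]$. Integrating in $m^2$ from the threshold, where $\A$
vanishes, we find
\begin{align}
\A&=\int_0^1d\tau\,\frac{\max(\nu\tau\bar\tau-m^2,0)}{\bar\tau r+\tau w}
\label{eq:Aint}\\
&=\Theta(\nu-4m^2)\bigg\{\frac{\nu v(r+w)}{2(r-w)^2}
-\Big[m^2+\frac{\nu rw}{(r-w)^2}\Big]\frac1{r-w}
\ln\frac{r+w+v(r-w)}{r+w-v(r-w)}\bigg\}.\nonumber
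\end{align}

With $j^\sigma=\bar u(p')\gamma^\sigma u(p)$, the two interfering amplitudes are
\begin{align}
M_{\rm tri}^\rho&=-\frac{g^3T_R\,t^a}{\pi^2}
\Big[\Phi_1\,\E(e,k_2,j,\rho)+\frac{k_2^2}{t}\Phi_2\,\E(k_1,e,j,\rho)\Big],
\nonumber\\
M_{\rm tree}^\rho&=-g\,t^a\,\bar u(p')\Big[
\frac{\gamma^\rho(\slashed p+\slashed q)\slashed e}{\bz}
-\frac{\slashed e(\slashed p-\slashed k_2)\gamma^\rho}{d}\Big]u(p).
\end{align}
Both $j$ and $M_{\rm tree}$ are conserved, so the gluon polarizations can be
summed with $-g_{\rho\rho'}$. We replace $\Phi_1\to\varrho_1$ and
$k_2^2\Phi_2\to\varrho_2$ in $-2\,{\rm Re}\,M_{\rm tri}\cdot M^*_{\rm tree}$. The
contribution to $c_\lambda$ is then
\begin{equation}
-4a_s^2C_FT_R\int dy\,d\nu\,
\Big[\varrho_1T_1^\lambda-\frac{\varrho_2}{y}T_2^\lambda\Big],
\qquad T_1=T(e,k_2),\quad T_2=T(k_1,e).
\label{eq:realint}
\end{equation}
By Eq.~(\ref{eq:id}), with $P_R=(1+\gamma_5)/2$,
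\begin{equation}
T(a,b)=-\frac2{\bz}\,{\rm tr}\big\{\slashed p\,\slashed e^*
(\slashed p+\slashed q)[a,b]_{p'}P_R\big\}
-\frac2d\,{\rm tr}\big\{(\slashed p-\slashed k_2)\slashed e^*
\slashed p'[a,b]_pP_R\big\}.
\end{equation}
For transverse polarizations $e\cdot p=0$ and $|e\cdot p'|^2=y\kappa/2$. The
longitudinal polarization is $e=(q+2zp)/\sqrt z$, and current conservation
allows us to replace $e^*$ by $2\sqrt z\,p$. The traces, each of four Dirac
matrices, are
\begin{align}
\tfrac12T_1^+&=\frac{\bz-\nu-y\kappa}{\bz}+\frac{y\by(\kappa+z)}{d},&
\tfrac1{2y}T_2^+&=\frac{1-\kappa}{\bz}-\frac{y(\kappa+z)}{d},\nonumber\\
\tfrac12T_1^-&=-\frac{\kappa\by^2}{d},&
\tfrac1{2y}T_2^-&=\frac{\kappa\by}{d},\nonumber\\
\tfrac12T_1^0&=\frac{y\,[\by(\bz-z\by)-y\kappa]}{d},&
\tfrac1{2y}T_2^0&=\frac{\by(1+zy)-y\kappa}{d}.
\end{align}
Using $\kappa=d-z\by$, we write them as $T_1^\lambda=2(f_\lambda+\nu P_\lambda)$
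and $T_2^\lambda=2yR_\lambda$, with
\begin{equation}
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccc}
\lambda&f_\lambda&P_\lambda&R_\lambda\\ \hline
+&1+zy^2&-\by/\bz+zy^2/d&(z+\nu)/\bz-zy^2/d\\
-&-\bz\by^2&z\by^2/d&\by-z\by^2/d\\
0&(1-2z)y\by&y(1-2z\by)/d&-y+\by(1+2zy)/d
\end{array}
\label{eq:table}
\end{equation}

Adding the virtual contribution, we arrive at the exact quark coefficient
functions:
\begin{align}
K_{2,q}&=2V\delta(1-z)-8(H_++H_-+2H_0),\qquad K_{L,q}=-16H_0,\nonumber\\
K_{3,q}&=2V\delta(1-z)-8(H_+-H_-),
\label{eq:Kq}
\end{align}
where
\begin{equation}
H_\lambda=\int_0^1dy\,\frac{f_\lambda\,G(-y)}{2(z-y)}
-\int_0^1dy\int_0^{\bz\by}d\nu\,
\Big[\Big(\frac{f_\lambda}{\nu}+P_\lambda\Big)\frac{\partial\A}{\partial y}
+R_\lambda\frac{\partial\A}{\partial\nu}\Big].
\label{eq:H}
\end{equation}
The first term is the gluon cut; its integrand is regular at $y=z$. The second
term is the pair cut, and it vanishes for $s<4m^2$.

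\subsection{Limits of small and large mass}
\label{sec:limits}

Integration by parts removes the derivatives from Eq.~(\ref{eq:H}):
\begin{align}
H_\lambda={}&\int_0^1dy\,\frac{f_\lambda\,G(-y)}{2(z-y)}
+\int_0^1dy\int_0^{\bz\by}d\nu\,\A\,\Big(\frac{f'_\lambda}{\nu}+D_\lambda\Big)
\nonumber\\
&+\int_0^{\bz}d\nu\,\A\big|_{y=0}\,B_\lambda
-\int_0^1dy\,\A\big|_{\nu=\bz\by}\,\bar B_\lambda ,
\label{eq:Hparts}
\end{align}
with
\begin{equation}
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccc}
\lambda&D_\lambda&B_\lambda&\bar B_\lambda\\ \hline
+&2/\bz+2zy/d&1/\nu-1/\bz&1/\by+z/\bz\\
-&-2z\by/d&-\bz/\nu+z/(1-\nu)&0\\
0&(1-2z+4zy)/d+1/d^2&0&(1-zy)/(z\by)
\end{array}
\end{equation}

We can now prove property~1. Since $r\ge z$, Eq.~(\ref{eq:Aint}) gives
$0\le\A\le\nu/2z$ for every $m$. In the physical region $\nu\le\bz\by$ and
$d\ge z\by$. Hence the last three integrals in Eq.~(\ref{eq:Hparts}) converge
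absolutely, and they are bounded uniformly in $m$ and in $x\le z<1$. The first
integrand is $f_\lambda\Phi_1$. By Eq.~(\ref{eq:Phi}), $|\Phi_1|$ is at most its
massless value, which is only logarithmically singular at $y=0$. By dominated
convergence, the limit $m\to0$ commutes with all the integrals, including the
convolution with a PDF. In particular it generates no extra term proportional to
$\delta(1-z)$. The vertex has the finite limit Eq.~(\ref{eq:Vsmall}).

In the gluon channel, $b(\sigma)-\ln(1+|\sigma|/m^2)$ is a bounded function. The
first line of Eq.~(\ref{eq:G}) then bounds $|G(s)|$ by a multiple of
$1+|\ln(\bz/z)|$, uniformly in $m$. The same argument applies, and
\begin{equation}
G(s)\ \to\ 1+z\ln\frac{\bz}{z}-i\pi z .
\end{equation}

The massless integrals in the quark channel are evaluated in the Appendix. In
terms of
\begin{equation}
Y=-2\big[\Li(-z)+\ln z\ln(1+z)\big],\qquad \Lambda=2\zeta_2-\ln^2z,
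\label{eq:YL}
\end{equation}
the results are
\begin{align}
K_{2,q}^{(0)}={}&2V^{(0)}\delta(1-z)-\frac{8(1-5z^3-9z^5)}{15z^2}\,Y
-\Big(\frac{8z}3+\frac{24z^3}5\Big)\Lambda\nonumber\\
&-\Big(\frac8{1+z}+\frac{16}{15z}-\frac{128}{15}+\frac{24z}5-\frac{48z^2}5\Big)\ln z
\nonumber\\
&+\frac{16}{15z}+\frac{146}{15}-\frac{12z}5+\frac{48z^2}5,\nonumber\\[2mm]
K_{L,q}^{(0)}={}&-\frac{8(4-5z^3-6z^5)}{15z^2}\,Y
-\Big(\frac{8z}3+\frac{16z^3}5\Big)\Lambda\nonumber\\
&-\frac{16}{15}\Big(\frac4z-2+3z-6z^2\Big)\ln z
+\frac{64}{15z}+\frac{44}{15}-\frac{8z}5+\frac{32z^2}5,\nonumber\\[2mm]
K_{3,q}^{(0)}={}&2V^{(0)}\delta(1-z)+\frac{8(1+z^3)}{3z}\,Y-\frac{8z^2}3\Lambda
\nonumber\\
&+8\Big(\frac1{1+z}-\frac{1-2z}3\Big)\ln z+\frac{2+16z}3 .
\label{eq:K0}
\end{align}
These should also follow from the semi-inclusive results of Ref.~\cite{Bonino};
we have not made that comparison.

For property~2, take $m^2\gg Q^2/x$ and restore units. Then $\A=0$ and
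$G(\sigma)=-(\sigma+Q^2)/12m^2+\dots$, so the heavy flavour drops out of
Eq.~(\ref{eq:Kg}). Equations~(\ref{eq:Vlarge}) and (\ref{eq:H}) give
\begin{align}
K_{2,q}&=K^\infty+\frac{Q^2}{m^2}\Big[\frac{20}{27}\delta(1-z)+\frac1{3z}\Big]+\dots,
\qquad K_{L,q}=\frac{Q^2}{m^2}\,\frac{1-2z}{9z}+\dots,\nonumber\\
K_{3,q}&=K^\infty+\frac{Q^2}{m^2}\Big[\frac{20}{27}\delta(1-z)+\frac4{9z}\Big]+\dots
\end{align}
This completes the proof of both properties.

\subsection{Consistency checks}
\label{sec:checks}

The coefficient $\omega_1=3$ in Eq.~(\ref{eq:V}) reproduces the two-loop
anomalous dimension in Eq.~(\ref{eq:gamma}), including its sign. The
scheme-independent difference $V-V^{(0)}$ tends to
$3\ln(m^2/Q^2)+\frac{21}2-\frac{\pi^2}3$ at large mass. This agrees with the
known singlet form factor~\cite{KK,Bern}.

The real contributions are tested by their moments. The odd moments of $F_3$ and
the even moments of $F_2$ and $F_L$ are coefficients of local operators. For
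$m=0$ they are two-loop massless propagator integrals, which contain rational
numbers and $\zeta_3$, but not $\pi^2$. Both the vertex and the individual real
terms do contain $\pi^2$. Using $Y'=-2\ln z/(1+z)$ and $Y(1)=\zeta_2$ in
Eq.~(\ref{eq:K0}), we find for $\mu=Q$
\begin{gather}
\int_0^1dz\,K^{(0)}_{3,q}=-\frac{44}3+8\zeta_3,\label{eq:mom}\\
\int_0^1dz\,z\,K^{(0)}_{2,q}=-\frac{97}{15}-\frac85\zeta_3,\qquad
\int_0^1dz\,z\,K^{(0)}_{L,q}=\frac{122}{15}-\frac{32}5\zeta_3 .\nonumber
\end{gather}
All the $\pi^2$ terms cancel. This tests the three rows of Eq.~(\ref{eq:table})
and their normalization relative to the vertex.

Finally, only one helicity configuration contributes to the transverse gluon
cross section. So $K_g$ is also the triangle coefficient function of
$2g_1^{ZZ}$. Its first moment must vanish, because there is no gauge-invariant
twist-two gluon operator of spin one. Indeed,
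\begin{equation}
\int_0^1dz\,K_g=-\frac{2Q^2}{\pi}\int_0^\infty ds\,
\Im\bigg[\frac{\sum_ig_i^AG_i(s)}{s+Q^2}\bigg]^2=0
\end{equation}
for all masses. The reason is that $G(-Q^2)=0$, so the square is analytic off the
positive real axis, and it falls like $1/s^2$.

\section{Phenomenological impact}
\label{sec:pheno}

We give only analytic estimates. The triangle terms act mainly as a shift of the
axial couplings. They matter most for $F_3^{\gamma Z}$, which is linear in these
couplings and is measured in parity-violating and charge asymmetries.

Between the bottom and top thresholds, the leading term of Eq.~(\ref{eq:run}) is
the known shift
\begin{equation}
\frac{\delta_5(Q)}{g_t^A}\simeq\frac6{23}\,\frac{\alpha_s(Q)-\alpha_s(m_t)}{\pi}.
\end{equation}
For $\alpha_s(m_t)=0.11$ and $\alpha_s(Q)=0.21$, a value appropriate to
$Q\simeq m_b$, it is $0.8\%$. For a proton, the relative change of
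$F_3^{\gamma Z}$ is this number times $(2u_v-d_v)/(2u_v+d_v)$, or about $0.5\%$
for $u_v=2d_v$. A FONLL implementation based only on the replacement of charges
omits this term.

To see what the exact mass dependence adds, suppose that one used the effective
couplings with massless coefficient functions. At $Q=m_i$ the contribution of
flavour $i$ would then switch from $K^\infty$ to $K^{(0)}$. By
Eqs.~(\ref{eq:Kinf}) and (\ref{eq:mom}), the first moment of $F_3$ would jump as
if every axial coupling were shifted by
\begin{equation}
-\tfrac12C_FT_R\,a_s^2\Big(\frac{53}3-8\zeta_3\Big)g_i^A
\simeq-0.068\,\alpha_s^2\,g_i^A .
\end{equation}
Relative to $|g_i^A|$, this is $0.3\%$ at the bottom threshold. At the charm
threshold, with $\alpha_s=0.35$, it is $0.8\%$. Near these thresholds the
mass-dependent terms are thus comparable to the whole resummed top logarithm.
Equation~(\ref{eq:master}) replaces the jumps by the exact $\ord(\alpha_s^2)$
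dependence on $x$ and $Q^2/m_i^2$.

\section{Conclusion and outlook}

We have computed the axial triangle contributions to $F_2$, $F_L$ and $F_3$ at
$\ord(\alpha_s^2)$, for incoming quarks and gluons, with exact dependence on the
quark masses. They have no singularities at small mass, and at large mass they
leave a logarithm which multiplies the Born term. These two facts lead to a FONLL
formula for the full neutral current. It is exact at $\ord(\alpha_s^2)$, and NNLL
accurate at leading power on both sides of each threshold. The coefficient
functions can equally be used in the ACOT and TR schemes.

Photon exchange is not affected, and we have not addressed its unknown
$\ord(\alpha_s^3)$ mass dependence. We have also left the massive pair cut as a
two-dimensional integral, and we have not performed a numerical study. Our
estimates put the corrections at several per mille of the parity-violating
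structure functions at scales of a few GeV. They should be included when these
are measured to that accuracy.

\appendix
\section{Appendix: the massless integrals}

We evaluate Eq.~(\ref{eq:Hparts}) for $m=0$ and $S=1$. We write $l=\ln z$ and
$U=\Li(z)+\ln z\ln\bz$, and we use $Y$ and $\Lambda$ from Eq.~(\ref{eq:YL}). In
the variables of Eq.~(\ref{eq:rw}) the physical region is the rectangle $z<r<1$,
$0<w<z$, and
\begin{equation}
\nu=\frac{(r-z)(z-w)}z,\qquad d=1+z-r-w,\qquad
\A\,dy\,d\nu=\frac{\nu}{z}\,h\Big(\frac wr\Big)\,dr\,dw ,
\end{equation}
where
\begin{equation}
h(\tau)=-\frac12-\frac{\ln\tau}{1-\tau}
+\frac{d}{d\tau}\Big(\frac{\tau\ln\tau}{1-\tau}\Big).
\end{equation}

The terms without $d$ reduce to $I_{ab}=\int dr\,dw\,r^aw^bh(w/r)$. Let
$M_b(z)=\int_0^zd\tau\,\tau^bh$. By homogeneity of the integrand,
\begin{equation}
(a+b+2)\,I_{ab}=M_b(z)-z^{a+b+2}\Big[M_b(1)-\int_z^1d\tau\,\tau^{-a-2}h\Big].
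\end{equation}
In particular $M_0(z)=U-z/2+zl/\bz$, and
\begin{equation}
\int dy\,d\nu\,\A=\frac{\bz(2-z)}{4z}+\frac{3z-2}{4z}\,l-\frac{\bz^2U}{2z^2}.
\end{equation}
The gluon cut contains $G(-y)/(z-y)=-\varphi'(y)$, with
$\varphi=y\ln(y/z)/(y-z)$. After an integration by parts it combines with the
$f'_\lambda/\nu$ term into
\begin{equation}
\frac{f_\lambda(1)\,l}{2\bz}+\int_0^1dy\,f'_\lambda\,\Omega,\qquad
\Omega=\frac\varphi2+\int_0^{\bz\by}\frac{d\nu}{\nu}\,\A .
\end{equation}
Since $f'_\lambda$ is linear in $y$, we need only
\begin{equation}
\int_0^1dy\,\Omega=\frac{U}{2z}-\frac12,\qquad
\int_0^1dy\,y\,\Omega=\frac{U}{2z^2}-\frac{1-l}{2z}-\frac18 .
\end{equation}
At $y=0$ we have $\A=\nu/[2(z+\nu)]$, and the side $\nu=\bz\by$ is $r=1$. The
boundary integrals are
\begin{align}
\int d\nu\,\A B_+&=-\frac12-\frac{l}{2\bz},&
\int d\nu\,\A B_-&=\frac{\bz\,l}{2(1+z)},\nonumber\\
\int dy\,\A\bar B_+&=\frac{M_0(z)}{z},&
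\int dy\,\A\bar B_0&=\frac{\bz M_0(z)}{z^2}.
\end{align}

In the terms with $d$ we first integrate over $y=rw/z$ at fixed $\sigma=r+w$,
which keeps $d$ fixed. The primitives $\Xi_n=\int d(rw)\,(rw)^n\A/\nu$ are
\begin{align}
\Xi_0&=-\frac{r^2\ln r-(r\leftrightarrow w)}{2(r-w)},\qquad
\Xi_1=-\frac{r^3(r+2w)\ln r-(r\leftrightarrow w)}{6(r-w)}-\frac{\sigma rw}6,
\nonumber\\
\Xi_2&=-\frac{r^4(r^2+4rw+5w^2)\ln r-(r\leftrightarrow w)}{20(r-w)}
-\frac{\sigma rw(3rw+2\sigma^2)}{40}.
\end{align}
Since $\nu=\sigma-z-y$, we have
$z^{n+2}\int dy\,y^n\A=z(\sigma-z)\Xi_n-\Xi_{n+1}$. The upper limit is $\nu=0$,
where $\{r,w\}=\{z,y\}$. The lower limit is $w=0$ for $\sigma<1$, and $r=1$ for
$\sigma>1$. After partial fractions, the only non-elementary integrals over
$\sigma$ are
\begin{equation}
\int_0^1\frac{dy\,\ln y}{1-y}=-\zeta_2,\qquad
\int_0^z\frac{dw\,\ln w}{1-w}=-U,\qquad
\int_z^1\frac{dr\,\ln r}{1+z-r}=Y-\zeta_2 .
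\end{equation}
The singularities at $d=0$ cancel between the two limits, and we obtain
\begin{align}
6z^2\int dy\,d\nu\,\frac{\A}{d}={}&-z\bz+z(1-2z)\,l+z^3\Lambda+3\bz U-(1+z^3)Y,
\nonumber\\
2z^2\int dy\,d\nu\,\frac{\A}{d^2}={}&Y-U+z\,l,\nonumber\\
60z^3\int dy\,d\nu\,\frac{y\A}{d}={}&-24z+31z^2-z^3-6z^4
+(24z-22z^2-7z^3-6z^4)\,l\nonumber\\
&+z^4(5+3z)\Lambda+30\bz U-(3+5z+5z^4+3z^5)Y .
\end{align}
When these results are inserted in Eq.~(\ref{eq:Hparts}), the function $U$
cancels for each helicity, and Eq.~(\ref{eq:K0}) follows.

\end{document}
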